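\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ex}{Example}

\title{Elliptic Genus and $K$-Equivalence in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $K$-equivalent smooth projective varieties of dimension at most $6$ have the same two-variable elliptic genus over any algebraically closed field. The same holds for Calabi--Yau varieties of dimension $7$, and in dimension at most $5$ all Hodge numbers agree. Neither weak factorization nor a smooth common model is assumed.
\end{abstract}
\maketitle

\section{Introduction}
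Birational minimal models need not be isomorphic, and it is a basic problem to decide which invariants they share. Over the complex numbers the answer is largely known for the more general relation of $K$-equivalence. Batyrev and Chin-Lung Wang proved that the Betti numbers agree \cite{Ba,W1}, and Kontsevich did the same for the Hodge numbers. Totaro showed that the Chern numbers preserved by classical flops are exactly those contained in the two-variable elliptic genus \cite{T}. Borisov, Libgober and Wang then proved that every $K$-equivalence preserves this genus \cite{BL2,W2}. See \cite{DC} for recent work on compact complex manifolds.

The proofs for the elliptic genus pass to a common log resolution and use the weak factorization theorem \cite{AKMW}. In positive characteristic neither step is available in dimension $4$ or more. Two pieces of the genus are nevertheless understood. The Euler number can be found by counting points, and Chatzistamatakis and R\"ulling proved that the cohomology of the structure sheaf is a birational invariant \cite{CR}. Levine, Yang and Zhao have treated classical flops in arbitrary characteristic \cite{LYZ}. For general $K$-equivalences, the invariance of the elliptic genus is, to our knowledge, open already for fourfolds.

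We prove it unconditionally in dimension at most $6$, and in dimension $7$ when the canonical class is numerically trivial. These bounds rise to $8$ and $9$ if the codimension two components of the exceptional loci have resolutions as abstract varieties. We also prove that all Hodge numbers agree in dimension at most $5$. We do not settle the problem in every dimension. The last section identifies the one number that remains uncontrolled in dimension $7$.

The proof lets the graph of the birational map act on the Hodge cohomology of the canonical $\Gm$-bundles. We compute the failure of this action to be invertible in the first degree where it can fail, and cancel it by comparing discrepancies. The difference of the two genera is then built from elliptic functions which vanish to too high an order to be nonzero.

\section{Preliminaries}
Throughout, $k$ is an algebraically closed field and all varieties are quasi-projective over $k$. Chern classes lie in the Chow ring.

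\subsection{Theta functions and the elliptic genus}
Put $q=e^{2\pi\sqrt{-1}\tau}$ and
$$\theta(x)=(e^{x/2}-e^{-x/2})\prod_{l\geq 1}\frac{(1-q^le^x)(1-q^le^{-x})}{(1-q^l)^2}.$$
For a smooth projective $n$-fold $X$ with Chern roots $x_1,\dots,x_n$, the elliptic genus is
$$Ell(X;z,\tau)=\int_X\prod_{l=1}^n\frac{x_l\,\theta(x_l+z)}{\theta(x_l)}.$$
Its value at $z=0$ is $c_n(X)$.

Let $\wp=\wp(z)$ be the Weierstrass function of the lattice $2\pi\sqrt{-1}(\Z+\tau\Z)$. Give $\wp,\wp',g_2,g_3$ the weights $2,3,4,6$, and let $R_w$ be the space of rational polynomials of weight $w$ in these functions. The second $x$-derivative of $\log(x\theta(x+z)/\theta(x))$ is $-\wp(x+z)+\wp(x)-x^{-2}$. Hence
$$\frac{x\,\theta(x+z)}{\theta(x)}=\theta(z)\exp\Big(Ax+\sum_{w\geq 2}f_wx^w\Big),\qquad A=\frac{\theta'(z)}{\theta(z)},\quad f_w\in R_w.$$
It follows that
\begin{align}\label{expansion}
Ell(X;z,\tau)=\theta(z)^n\sum_{w=0}^n\frac{A^{n-w}}{(n-w)!}F_w(X),\qquad F_w(X)\in R_w.
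\end{align}
Here $F_w(X)$ is the integral of $c_1^{n-w}$ against a characteristic class of degree $w$ with coefficients in $R_w$.

Set $y=e^{-z}$. At $q=0$ we have
$$A=\frac{1+y}{2(1-y)},\qquad \wp=\frac1{12}+\frac{y}{(1-y)^2},\qquad \wp'=-\frac{y(1+y)}{(1-y)^3}.$$
For each integer $m$, Riemann--Roch therefore gives the twisted $\chi_y$ genus \cite{H,T} in the form
\begin{align}\label{twisted}
\sum_i(-y)^i\chi(X,\Omega^i_X\otimes\omega_X^m)=(1-y)^n\sum_{w=0}^n\frac{(A-m)^{n-w}}{(n-w)!}F_w(X)\Big|_{q=0}.
\end{align}

It is known that $\chi_y$ controls the elliptic genus in low dimensions, because there are no cusp forms of small weight \cite{H,BL1}. We need a version which uses only the first few coefficients.

\begin{lem}\label{gap}
Let $r\geq 2$ and $w\leq 11$. Suppose that $G\in R_w$ is nonzero and that $G|_{q=0}=O(y^r)$ at $y=0$. Then $w\geq 2r+2$. If $w\leq 2r+3$, then $G$ has a pole of order exactly $w$ at $z=0$.
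\end{lem}
\begin{proof}
By the Weierstrass equation, $G=P(\wp)$ if $w=2d$, and $G=\wp'P(\wp)$ if $w=2d+3$. Here $P(t)=\sum_{j\leq d}m_jt^j$ and $m_j$ is a modular form of weight $2(d-j)$. There are no nonzero modular forms of weight $2$, so $m_{d-1}=0$. There are no nonzero cusp forms of weight at most $10$, so $P_0=P|_{q=0}$ is nonzero.

At $q=0$, both $\wp-\frac1{12}$ and $\wp'$ have a simple zero at $y=0$. Thus $(t-\frac1{12})^s$ divides $P_0$, where $s=r$ for even $w$ and $s=r-1$ for odd $w$. In either case $s\geq1$. If $m_d=0$, then $\deg P_0\leq d-2$, so $d\geq s+2$. If $m_d\neq0$, the roots of $P_0$ sum to zero. They cannot all equal $\frac1{12}$, so $d\geq s+1$.

This proves $w\geq 2r+2$. If $w\leq 2r+3$, then $d=s+1$. Hence $m_d\neq0$, which is the assertion about the pole.
\end{proof}

\subsection{Definitions from birational geometry}
Smooth projective $n$-folds $X$ and $X'$ are \emph{$K$-equivalent} if there are birational morphisms $f:Y\to X$ and $g:Y\to X'$ from a normal projective variety such that $f^*\omega_X=g^*\omega_{X'}$ as sheaves of rational $n$-forms. We do not require $Y$ to be smooth.

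For a divisorial valuation $v$, the discrepancy $a(v,X)$ is the order of vanishing, along the corresponding divisor, of a local generator of $\omega_X$. A $K$-equivalence gives $a(v,X)=a(v,X')$ for every $v$.

\begin{lem}\label{discrepancy}
If the center $W$ of $v$ on a smooth variety $X$ has codimension $c$, then $a(v,X)\geq c-1$. Equality holds exactly when $v$ is the order of vanishing along $W$. In that case the residue field of $v$ is the function field of $W\times\Proj^{c-1}$.
\end{lem}
\begin{proof}
This is clear for $c=1$. Otherwise shrink $X$ until $W$ is smooth, and let $X_1$ be its blow-up along $W$, with exceptional divisor $E$. Then
$$a(v,X)=a(v,X_1)+(c-1)v(E).$$
We have $v(E)\geq1$. Also $a(v,X_1)\geq0$, since regular forms pull back to regular forms. This proves the inequality. Equality forces $a(v,X_1)=0$. By the inequality on $X_1$, the center of $v$ there is then a divisor, necessarily $E$. The converse follows from the same formula.
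\end{proof}

Let $U\subset X$ be the largest open set mapping isomorphically to an open set $U'\subset X'$. We call $Z=X\setminus U$ and $Z'=X'\setminus U'$ the \emph{exceptional loci}. By lemma \ref{discrepancy}, a divisor on one of two $K$-equivalent varieties is a divisor on the other. Therefore $Z$ and $Z'$ have codimension at least $2$.

The next lemma is the point count of \cite{Ba,W1}. We include the argument to show that it needs no resolution.

\begin{lem}\label{euler}
If $X$ and $X'$ are $K$-equivalent, then $c_n(X)=c_n(X')$.
\end{lem}
\begin{proof}
Spread out $X,X',Y,U$ and the isomorphism $f^*\omega_X\cong g^*\omega_{X'}$, and specialize to a finite field $\F$. This preserves the Chern numbers. Put $L=\F((t))$.

The norm defined by $\omega_X$ gives a measure on $X(L)=X(\F[[t]])$ of total mass $|X(\F)|\,|\F|^{-n}$, and $U(L)$ has full measure. The same holds for $X'$. Each point of $U(L)$ extends to $Y(\F[[t]])$, so the two norms agree at that point. Hence $|X(\F)|=|X'(\F)|$.

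This applies to every finite extension of $\F$. The zeta functions agree, and so do the $\ell$-adic Euler characteristics, which equal $c_n$.
\end{proof}

\subsection{Correspondences}
Let $S$ and $T$ be smooth and equidimensional. A \emph{correspondence} from $S$ to $T$ is a class $\alpha\in\CH_*(B)$, where $B\subset S\times T$ is closed and proper over $T$. We call $B$ its support.

Let $\beta\in\CH_*(C)$ be a correspondence from $T$ to $W$. The refined Gysin map of the diagonal of $T$ gives a class on $B\times_TC$. Its push-forward to the image of $B\times_TC$ in $S\times W$ is the composite $\beta\alpha$. This composition with supports is associative \cite[chapters 6 and 16]{F}.

We use two results of Chatzistamatakis and R\"ulling \cite[\S3]{CR}.

\smallskip
(CR1) Correspondences act on $\bigoplus_{i,j}H^j(-,\Omega^i)$, compatibly with composition and with enlargement of supports. The graph of a proper map acts by push-forward. A class of dimension $\dim T-e$ raises the bidegree by $(e,e)$.

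(CR2) If the image of the support of $\alpha$ in $T$ has codimension greater than $i$, then the map to $H^*(T,\Omega^i)$ induced by $\alpha$ is zero.
\smallskip

For $e=0$, (CR2) is \cite[Proposition 3.2.2]{CR}, and the other cases reduce to this one. For $e>0$, precompose with the surjective push-forward along $S\times\Proj^e\to S$. For $e<0$, follow $\alpha$ by the injective push-forward along a section $T\to T\times\Proj^{-e}$.

A birational map can enlarge a subvariety. Up to rational equivalence, however, it does not enlarge the image of a correspondence.

\begin{lem}\label{flatten}
In the notation above, suppose that $\beta$ has dimension $\dim T$ and that the image of $B$ in $T$ has dimension at most $e$. Then $\beta\alpha$ is represented, in the Chow group of its support, by a cycle whose image in $W$ has dimension at most $e$.
\end{lem}
\begin{proof}
We may assume that $B$ is integral and $\alpha=[B]$. Let $T_0$ be its image in $T$. By \cite{RG}, there is a proper birational map $T_1\to T_0$ such that the strict transform $B_1\to T_1$ is flat.

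Refined intersection with $\beta$ over $T$ commutes with proper push-forward and flat pull-back \cite[Theorem 6.2]{F}. Hence $\beta\alpha$ is obtained from
$$\zeta=[T_1]\cdot\beta\in\CH_{\dim T_1}(T_1\times_TC)$$
by pulling back to $B_1\times_TC$ and pushing forward to $S\times W$. A cycle representing $\zeta$ has image of dimension at most $e$ in $W$, and neither operation enlarges this image.
\end{proof}

\section{Hodge Cohomology of Birational Varieties}
\subsection{Definitions and notation}
Let $S$ and $S'$ be smooth varieties of dimension $N$. Let $Z\subset S$ and $Z'\subset S'$ be closed of codimension at least $c\geq1$. Suppose we are given an isomorphism $S\setminus Z\cong S'\setminus Z'$, and that the closure $\Gamma$ of its graph is proper over both $S$ and $S'$. Write $\Gamma'$ for the transpose of $\Gamma$. The boundary of the graph lies in $Z\times Z'$. The localization sequence therefore gives
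\begin{align}\label{composite}
\Gamma'\Gamma=\Delta_S+\varepsilon,\qquad \Gamma\Gamma'=\Delta_{S'}+\varepsilon',
\end{align}
with $\varepsilon$ supported in $Z\times Z$ and $\varepsilon'$ supported in $Z'\times Z'$.

We call $Z$ \emph{resolvable in codimension $c$} if each of its components of codimension exactly $c$ admits a projective birational morphism from a smooth variety. In that case $\pi:V\to Z$ denotes the disjoint union of such resolutions. We use the same letter for its graph, viewed as a correspondence from $V$ to $S$. Define $\pi':V'\to Z'$ in the same way.

\begin{prop}\label{stable}
For $i<c$, the correspondence $\Gamma$ induces isomorphisms $H^j(S,\Omega^i)\cong H^j(S',\Omega^i)$. If $Z$ and $Z'$ are resolvable in codimension $c$, there are also isomorphisms
$$H^j(S,\Omega^c)\oplus H^{j-c}(V',\OO)\;\cong\;H^j(S',\Omega^c)\oplus H^{j-c}(V,\OO).$$
If $\Gm$ acts compatibly on all the data, these isomorphisms commute with $k^*$.
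\end{prop}
\begin{proof}
The first assertion follows from (\ref{composite}) and (CR2), as in \cite{CR}. The second is what the weight complex of \cite{GS} predicts when resolutions are available. We construct the isomorphism directly.

Consider correspondences from a fixed smooth variety, either to $V$, or to $S$ with support over $Z$. Write $\alpha\equiv\beta$ if $\alpha-\beta$ is represented by a cycle whose image in the target has dimension less than $N-c$. Here we allow supports to be enlarged, keeping them over $Z$ in the second case. By localization, this says that $\alpha$ and $\beta$ agree over the generic points of $V$. We use the same notation for $V'$ and $Z'$. The relation has the following properties.

\begin{enumerate}
\item Congruent correspondences induce the same map to $H^*(V,\OO)$, respectively to $H^*(S,\Omega^c)$. This is (CR2).
\item Congruence is preserved by precomposition with any correspondence. By lemma \ref{flatten}, it is also preserved by following with $\Gamma$ or $\Gamma'$.
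\item A correspondence $\alpha$ supported over $Z$ satisfies $\alpha\equiv\pi\bar\alpha$ for some correspondence $\bar\alpha$ to $V$, which is unique up to congruence.
\end{enumerate}

For the last property, let $B$ be the support of $\alpha$. The map $\pi$ identifies a dense open subset of $V$ with an open subset of $Z$ whose complement has dimension less than $N-c$. Restrict $\alpha$ over this open set and extend the result to $B\times_ZV$. Uniqueness can be checked over the same open set.

We may thus choose correspondences $a,a',b,b'$ with
$$\varepsilon\equiv\pi a,\qquad\varepsilon'\equiv\pi'a',\qquad\Gamma\pi\equiv\pi'b,\qquad\Gamma'\pi'\equiv\pi b'.$$

CLAIM: $b'b\equiv1+a\pi$ and $ba\equiv a'\Gamma$. The first relation follows by cancelling $\pi$ in
$$\pi b'b\equiv\Gamma'\pi'b\equiv\Gamma'\Gamma\pi=\pi+\varepsilon\pi\equiv\pi(1+a\pi).$$
For the second, compute $\Gamma\Gamma'\Gamma$ in two ways. We obtain $\Gamma\varepsilon=\varepsilon'\Gamma$ in $\CH_N(\Gamma\cup C)$, where $C\subset Z\times Z'$ is closed, is proper over $S'$, and supports both classes. Since $\dim\Gamma=N$, every subvariety of $\Gamma\cup C$ of dimension $N+1$ lies in $C$. The equality therefore already holds in $\CH_N(C)$. Hence
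$$\pi'ba\equiv\Gamma\pi a\equiv\Gamma\varepsilon=\varepsilon'\Gamma\equiv\pi'a'\Gamma,$$
and we may cancel $\pi'$. This proves the claim.

By symmetry, $bb'\equiv1+a'\pi'$ and $b'a'\equiv a\Gamma'$. On the cohomology groups in the statement, all these congruences become equalities. Together with (\ref{composite}) and the definitions of $a,a',b,b'$, they say that
$$\begin{pmatrix}\Gamma&\pi'\\ a&b'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\Gamma'&-\pi\\ -a'&b\end{pmatrix}$$
are inverse to each other.

In the equivariant case, the supports of all the entries can be taken $\Gm$-invariant. The group $k^*$ acts trivially on the Chow groups of any $\Gm$-scheme $B$, because $\CH_*(B)\to\CH_{*+1}(B\times\Gm)$ is surjective. Each entry therefore commutes with $k^*$.
\end{proof}

\subsection{The case of a $K$-equivalence}
For a line bundle $L$ on a smooth projective variety $X$, put $\widehat X=\mathrm{Spec}_X\bigoplus_{m\in\Z}L^m$. This is a $\Gm$-bundle over $X$. The weight $m$ part of the direct image of $\Omega^i_{\widehat X}$ is an extension of $\Omega_X^{i-1}\otimes L^m$ by $\Omega^i_X\otimes L^m$. Thus the weight $m$ part of $H^*(\widehat X,\Omega^i)$ is finite dimensional, with Euler characteristic
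\begin{align}\label{weight}
\chi(X,\Omega^i_X\otimes L^m)+\chi(X,\Omega^{i-1}_X\otimes L^m).
\end{align}
Since $k$ is infinite, the action of $k^*$ distinguishes the weights.

\begin{prop}\label{rows}
Let $X$ and $X'$ be $K$-equivalent, with exceptional loci of codimension at least $c\geq2$. For $i<c$ and all $j$ and $m$,
$$h^j(X,\Omega_X^i)=h^j(X',\Omega_{X'}^i),\qquad\chi(X,\Omega^i_X\otimes\omega_X^m)=\chi(X',\Omega^i_{X'}\otimes\omega_{X'}^m).$$
If both exceptional loci are resolvable in codimension $c$, the same holds for $i=c$.
\end{prop}
\begin{proof}
Form $\widehat X$ and $\widehat X'$ from the canonical bundles. They pull back to the same $\Gm$-bundle $\widehat Y$ over $Y$. They are therefore equivariantly isomorphic over $U$. The closure of the graph is the image of $\widehat Y$, so it is proper over both. Proposition \ref{stable} now applies to the pair $X,X'$ and to the pair $\widehat X,\widehat X'$. Using (\ref{weight}) and induction on $i$, we obtain both assertions for $i<c$.

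For $i=c$, use the resolutions $V,V'$ and the induced $\Gm$-bundles over them. It suffices to show that
\begin{align}\label{centers}
h^j(V,\pi^*\omega_X^m)=h^j(V',\pi'^*\omega_{X'}^m)\quad\text{for all }j,m.
\end{align}

Let $W$ be a component of $Z$ of codimension $c$, and let $v$ be the order of vanishing along $W$. The center $W'$ of $v$ on $X'$ lies in $Z'$, so it has codimension at least $c$. On the other hand, $a(v,X')=a(v,X)=c-1$. By lemma \ref{discrepancy}, $W'$ has codimension exactly $c$, and $v$ is the order of vanishing along $W'$. Thus $W\mapsto W'$ is a bijection between the components of codimension $c$.

Let $V_W$ and $V'_{W'}$ be the chosen resolutions. The varieties
$$P=V_W\times\Proj^{c-1},\qquad P'=V'_{W'}\times\Proj^{c-1}$$
are both models of the residue field of $v$. Choose a projective model $Q$ of this field which maps to $P$, to $P'$, and to the center of $v$ on $Y$. The pull-backs of $\omega_X$ and $\omega_{X'}$ to $Q$ are isomorphic. Hence the induced bundles $\widehat P$ and $\widehat P'$ are equivariantly birational, and the closure of the graph is proper over both.

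The first part of proposition \ref{stable}, in codimension $1$, gives an equivariant isomorphism $H^j(\widehat P,\OO)\cong H^j(\widehat P',\OO)$. Taking the weight $m$ parts and summing over $W$ proves (\ref{centers}).
\end{proof}

\section{Invariance of the Elliptic Genus}
\begin{thm}\label{main}
Let $X$ and $X'$ be $K$-equivalent smooth projective $n$-folds over an algebraically closed field of any characteristic. Then
$$Ell(X;z,\tau)=Ell(X';z,\tau)$$
if $n\leq6$, or if $n=7$ and $K_X$ is numerically trivial.

More generally, let $n\leq11$ and suppose that the exceptional loci have codimension at least $c\geq2$. Put $r=c+1$ if both are resolvable in codimension $c$, and $r=c$ otherwise. Then the elliptic genera agree if $n\leq2r+2$, or if $n=2r+3$ and $K_X$ is numerically trivial.
\end{thm}
\begin{proof}
We may always take $c=2$, so the first statement follows from the second.

Put $G_w=F_w(X)-F_w(X')\in R_w$. By proposition \ref{rows} and equation (\ref{twisted}),
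$$\sum_{w=0}^n\frac{(A-m)^{n-w}}{(n-w)!}G_w\Big|_{q=0}\equiv0\pmod{y^r}$$
for every integer $m$. This is therefore an identity of polynomials in $m$ over $\Q[y]/(y^r)$. Since $A|_{q=0}$ is regular at $y=0$, we may use $A-m$ as the variable. Comparing coefficients gives $G_w|_{q=0}=O(y^r)$ for every $w$.

We next see that $G_w=0$ for $w<n$. If $n\leq2r+2$, this follows from lemma \ref{gap}. If $K_X$ is numerically trivial, then so is $K_{X'}$, and the vanishing follows from the factor $c_1^{n-w}$ in $F_w$. In both cases (\ref{expansion}) reduces to
$$Ell(X;z,\tau)-Ell(X';z,\tau)=\theta(z)^nG_n.$$

Suppose that $G_n\neq0$. Since $n\leq2r+3$, lemma \ref{gap} shows that $G_n$ has a pole of order exactly $n$ at $z=0$. The right side is then nonzero at $z=0$. The left side there is $c_n(X)-c_n(X')$, which vanishes by lemma \ref{euler}. This contradiction proves the theorem.
\end{proof}

\section{Comparison With Other Invariants}
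\subsection{Chern numbers and Hodge numbers}
In low dimensions the same arguments recover the full conclusions known over the complex numbers.

\begin{thm}
Let $X$ and $X'$ be $K$-equivalent smooth projective $n$-folds over an algebraically closed field. If $n\leq4$, all their Chern numbers agree. If $n\leq5$, all their Hodge numbers agree.
\end{thm}
\begin{proof}
In dimension at most $4$, the coefficients of the elliptic genus span all Chern numbers \cite{H,T}. This is a statement about polynomials in the Chern classes, so it holds over any field. The first assertion now follows from theorem \ref{main}.

If $n\leq5$, the components of the exceptional loci have dimension at most $3$. They admit projective resolutions by the theorem of Cossart and Piltant \cite{CP} and the classical results for curves and surfaces. Proposition \ref{rows} with $c=2$ gives the equality of $h^j(\Omega^i)$ for $i\leq2$. Serre duality gives it for $i\geq n-2$, and these two ranges cover every $i$.
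\end{proof}

\subsection{The first remaining case}
The method also measures what is missing just beyond the range of theorem \ref{main}.

\begin{ex}\rm
Let $X$ and $X'$ be arbitrary $K$-equivalent sevenfolds. With $r=2$, the proof of theorem \ref{main} gives $G_w=0$ for $w\leq5$. By lemma \ref{gap}, $G_6$ and $G_7$ are determined by their leading coefficients at $z=0$. Both $\wp'^2$ and $\wp'\wp''$ are $O(y^2)$ at $q=0$, so
$$G_6=\kappa\,\wp'^2,\qquad G_7=\lambda\,\wp'\wp''$$
for constants $\kappa$ and $\lambda$. Lemma \ref{euler} gives $4\kappa-12\lambda=0$. The coefficient of $y^2$ in (\ref{twisted}), with $m=0$, gives $\chi(\Omega^2_X)-\chi(\Omega^2_{X'})=\kappa/2-\lambda$. Therefore
$$Ell(X;z,\tau)-Ell(X';z,\tau)=\big(\chi(\Omega^2_X)-\chi(\Omega^2_{X'})\big)\,\theta(z)^7\,\wp'\,(6A\wp'+2\wp'').$$
The problem in dimension $7$ is thus equivalent to the invariance of $\chi(\Omega^2)$. Proposition \ref{rows} proves this whenever the five-dimensional components of the exceptional loci can be resolved. We have not proved it without that assumption.
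\end{ex}

\end{document}
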